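\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{cor}{\bf Corollary}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prp}{\bf Proposition}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Re{{\rm Re\,}}
\def\PII{[{\rm II}_\alpha]}
\def\Proof{\noindent{\bf Proof.~}}
\def\Remark{\noindent{\bf Remark.~}}
\def\Ende{\quad{\sf q.e.d.}\medskip}
\title{Second Painlev\'e Transcendents of Order Less than Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}{\bf Abstract.} A theorem of Steinmetz states that the Airy solutions are the only solutions to $w''=\alpha+zw+2w^3$ of order $\varrho=\frac32$. We give a short proof, which needs only that $w$ is transcendental and $\varrho<3$. It therefore also yields the theorem of Hinkkanen and Laine that no order between $\frac32$ and $3$ occurs.
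\end{quote}}

\section{\bf Introduction and Main Results}\label{INTRO}

Every solution to Painlev\'e's second equation
$$w''=\alpha+zw+2w^3\leqno{\PII}$$
is meromorphic in the plane, and the transcendental ones have order of growth $\frac32\le\varrho\le3$ (Hinkkanen and Laine \cite{HL1}, Shimomura \cite{Sh1,Sh2}, Steinmetz \cite{St1}). Those of order $\frac32$ are called {\it sub-normal}. Examples are the solutions to the Riccati equations
\begin{equation}\label{RIC}w'=\pm(w^2+z/2),\end{equation}
for which $\alpha=\pm\frac12$, and their images under finitely many of the B\"acklund transformations (\ref{BT}) below. These are the {\it Airy solutions}.

Hinkkanen and Laine \cite{HL2} showed that $\varrho$ is either $\frac32$ or $3$, and characterised the sub-normal solutions by the behaviour of a first integral. Starting from this characterisation, Steinmetz \cite{St2} obtained the theorem that every sub-normal solution is an Airy solution. His argument uses re-scaling to arrange the poles in strings, determines the asymptotics between the strings, and treats two kinds of solutions and several classes of parameters separately. The subject is taken up again in \cite{St3}, also on the basis of re-scaling. We prove the theorem in the following form, without using any of these results and without locating the poles.

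\begin{thm}\label{MAIN}Let $\alpha\in\C$. Every transcendental solution to $\PII$ of order $\varrho<3$ is an Airy solution. In particular, such solutions exist only for $\alpha\in\frac12+\Z$.\end{thm}

Together with the upper bound $\varrho\le3$ this gives the Hinkkanen--Laine dichotomy as a consequence.

\begin{cor}\label{DICH}The Airy solutions have order $\frac32$, and all other transcendental solutions to $\PII$ have order $3$.\end{cor}

The proof rests on two facts about the tau-function, an entire function whose zeros are the poles of $w$ with residue $-1$. Suppose that $w$ is a counterexample. Then the tau-function has order $\frac32$ and type $\frac{\sqrt2}3|\alpha+\frac12|$, as one sees from its differential equation at points of maximum modulus (sections \ref{MAXMOD} and \ref{TAU}). On the other hand, B\"acklund transformations lead from $\alpha$ to $\alpha+k$ for every $k\in\Z$, and the counting function of the zeros is essentially concave in $k$ (section \ref{BACK}). This keeps the types bounded, which is absurd (section \ref{PROOF}). Section \ref{COR} contains the proof of Corollary \ref{DICH}.

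The idea of counting poles along a chain of B\"acklund transformations, and of exploiting that these counts cannot become negative, is taken from \cite[section 8]{St2}. The Hamiltonian, its differential equations, the tau-function and the Toda equation are due to Jimbo and Miwa \cite{JM} and Okamoto \cite{Ok}; we verify the identities we need. What we add is the computation of the type (Proposition \ref{TYPE}) and its use in place of the asymptotic analysis.

Our notation is that of Hayman \cite{Ha1}. The proof of Theorem \ref{MAIN} assumes only textbook facts: Jensen's formula, Hadamard's three circles and factorisation theorems, the order of canonical products and of derivatives, and the estimate $m(r,f'/f)=O(\log r)$ for meromorphic $f\not\equiv0$ of finite order.

\section{\bf The Maximum Modulus Method}\label{MAXMOD}

The following lemma is an elementary variant of the Wiman--Valiron estimates \cite{Ha2}. The derivation of such estimates from the convexity of $\log M(r,f)$ in $\log r$, without power series, goes back to Macintyre \cite{Ma}; see also \cite{BRS}.

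\begin{lem}\label{WV}Let $f$ be a transcendental entire function of order less than $3$, and set $R=f'/f$. For each $\eps>0$ choose a point $z=z_\eps$ at which
\begin{equation}\label{PHI}\Phi(\eps)=\max_{z\in\C}\big(\log|f(z)|-\eps|z|^3/3\big)\end{equation}
is attained, and write $r=r_\eps=|z_\eps|$. Then, as $\eps\to0$, we have $\eps r^3\to\infty$ and
\begin{equation}\label{EST}|R(z)|=\eps r^2,\quad R'(z)=O(\eps r),\quad R''(z)^2=O(\eps^3r^3),\quad R'''(z)=O(\eps^2r^2).\end{equation}
\end{lem}

\Proof The maximum exists because the order is less than $3$. Since $f$ is unbounded, $\Phi(\eps)\to\infty$, and hence $r\to\infty$. The convex function $t\mapsto\log M(e^t,f)$ lies below $\Phi(\eps)+\eps e^{3t}/3$ and touches it at $t=\log r$. Its slope there is therefore $\eps r^3$, and so
$$\eps r^3\ge\frac{\log M(r,f)-\log M(1,f)}{\log r}\to\infty,$$
because $f$ is transcendental.

The Hessian of $|z|^3/3$ has eigenvalues $|z|$ and $2|z|$, so Taylor's formula gives
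$$|z+h|^3/3\le r^3/3+r\,\Re(\bar zh)+2r|h|^2\qquad(|h|\le r).$$
Set $\lambda=\eps r\bar z$ and $\delta=(\eps r)^{-1/2}$; then $\delta\le r$ as soon as $\eps r^3\ge1$. By the choice of $z$, the function
$$g(\zeta)=e^{-\lambda\delta\zeta}f(z+\delta\zeta)/f(z)$$
satisfies $g(0)=1$ and $|g(\zeta)|\le e^{2|\zeta|^2}$ on $|\zeta|\le1$. This forces $g'(0)=0$, that is, $R(z)=\lambda$. By Cauchy's inequalities $|g^{(j)}(0)|\le j!\,e^2$. Hence the numbers $(\log g)^{(j+1)}(0)=\delta^{j+1}R^{(j)}(z)$, $j=1,2,3$, are bounded by an absolute constant, and (\ref{EST}) follows. \Ende

\section{\bf The Tau-Function}\label{TAU}

{\bf The Hamiltonian.} For a solution $w$ to $\PII$ we set $\beta=\alpha+\frac12$ and
$$U=w^2+\frac z2-w',\qquad V=w^2+\frac z2+w',\qquad H=\frac{V^2}2-\Big(w^2+\frac z2\Big)V-\beta w.$$
Equation $\PII$ takes the form
\begin{equation}\label{VEQ}V'=2wV+\beta.\end{equation}
This gives $H'=-V/2$, $H''=-wV-\beta/2$ and $H'''=-w'V-2w^2V-\beta w$. Substituting these expressions, and $w'=V-w^2-z/2$, we find
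\begin{align}
H'''+6H'^2+2zH'-H&=0,\label{H3}\\
H''^2+4H'^3+2H'(zH'-H)&=\beta^2/4.\label{H2}
\end{align}

{\bf Poles.} Inserting a Laurent series into $\PII$ shows that $w=\eta(z-p)^{-1}+O(z-p)$ with $\eta=\pm1$ at every pole $p$. Thus
\begin{equation}\label{POLES}U=\frac{1+\eta}{(z-p)^2}+O(1),\qquad V=\frac{1-\eta}{(z-p)^2}+O(1).\end{equation}
As $H'=-V/2$, the poles of $H$ are the poles of $w$ with $\eta=-1$, and they are simple with residue $1$. Hence $H=\tau'/\tau$ for an entire function $\tau$ with simple zeros at exactly these points. This is the {\it tau-function} of $w$; it is unique up to a constant factor.

Wherever $|w|\ge1$ we have $2|w|^2\le|w''/w|+|z|+|\alpha|$. If $w$ has finite order, it follows that $m(r,w)=O(\log r)$, and consequently
\begin{equation}\label{PROX}m(r,V)+m(r,H)=O(\log r).\end{equation}

\begin{prp}\label{TYPE}Let $w$ be a transcendental solution to $\PII$ of order less than $3$ with $V\not\equiv0$. Then
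$$\limsup_{t\to\infty}\frac{\log M(t,\tau)}{t^{3/2}}=\frac{\sqrt2}3\,|\beta|.$$\end{prp}

\Proof The canonical product $\Pi$ formed with the zeros of $\tau$ has order less than $3$. By (\ref{PROX}) the entire function $H-\Pi'/\Pi$ has characteristic $O(\log r)$, so it is a polynomial. Absorbing its constant and linear terms into $f=e^{az+bz^2}\Pi$, we may write
$$H=Q+R,\qquad R=f'/f,$$
where $Q$ is a polynomial divisible by $z^2$, and $f$ is entire of order less than $3$. If $f$ were a polynomial, then $H$, $V=-2H'$ and $w=(V'-\beta)/(2V)$ would be rational. So Lemma \ref{WV} applies to $f$. In the estimates below all functions are evaluated at $z=z_\eps$, and $\eps\to0$.

\medskip{\it Step 1: $Q$ vanishes.} Suppose that $Q$ has leading term $cz^d$ with $c\ne0$ and $d\ge2$. By (\ref{EST}) we have $H\sim cz^d$, $H'\sim cdz^{d-1}$ and $H'''=o(r^d)$, so (\ref{H3}) gives
$$6c^2d^2z^{2d-2}\sim(1-2d)cz^d.$$
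Hence $d=2$ and $c=-\frac18$, that is, $H=R-z^2/8$. Equation (\ref{H2}) now reads
$$zR/2=\beta^2/4-(R''-1/4)^2-4R'^3+zR'^2+2RR'.$$
By (\ref{EST}) this implies $\eps r^3=O(1+\eps^2r^3)$, which contradicts $\eps r^3\to\infty$. Thus $H=R$, and we may take $\tau=f$.

\medskip{\it Step 2: the size of $r_\eps$.} From (\ref{H3}) and (\ref{EST}) we obtain
$$2zH'=H+O(\eps^2r^2)=H(1+O(\eps)).$$
Moreover $H''^2+4H'^3=O(\eps^3r^3)$, whereas $|H^2/z|=\eps^2r^3$. So (\ref{H2}) becomes
$$-\frac{H^2}{2z}\,(1+O(\eps))=\frac{\beta^2}4.$$
It follows that $\gamma=|\beta|/\sqrt2$ is positive, and that $\eps^2r_\eps^3\to\gamma^2$.

\medskip{\it Step 3: the type.} By (\ref{PHI}), $\Phi$ is a maximum of affine functions. It is therefore convex, and $\Phi'(\eps)=-r_\eps^3/3\sim-\gamma^2/(3\eps^2)$ wherever the derivative exists. Integration gives $\Phi(\eps)\sim\gamma^2/(3\eps)$. For all $t>0$ and $\eps>0$ we have
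$$\log M(t,\tau)\le\Phi(\eps)+\eps t^3/3,$$
with equality for $t=r_\eps$. If $t\to\infty$ and $\eps\sim\gamma t^{-3/2}$, the right hand side is asymptotic to $\frac23\gamma t^{3/2}$. The choice $\eps=\gamma t^{-3/2}$ shows that the upper limit in question is at most $\frac23\gamma$, and the choice $t=r_\eps$ shows that it equals $\frac23\gamma=\frac{\sqrt2}3|\beta|$. \Ende

\Remark The case $Q=-z^2/8$ in Step 1 corresponds to the solutions of the second kind in \cite{St2}. In the arXiv version, section 9, they are excluded for $2\alpha\notin\Z$ by an algebraic relation between $p$ and $w(p)$ at zeros $p$ of $V$, obtained by comparing Laurent coefficients. That step needs repair, since $p$ and $w(p)$ can be prescribed freely subject to $V(p)=0$. Step 1 replaces it.

\section{\bf B\"acklund Transformations}\label{BACK}

The classical transformations (see \cite{GLS})
\begin{equation}\label{BT}w_+=-w-\frac{\alpha+1/2}V\qquad{\rm and}\qquad w_-=-w-\frac{\alpha-1/2}U\end{equation}
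are defined if $V\not\equiv0$ and $U\not\equiv0$, respectively. From (\ref{VEQ}) we get
\begin{equation}\label{LINK}w-w_+=V'/V\qquad{\rm and}\qquad w_+^2+z/2-w_+'=V.\end{equation}
Differentiating the second identity and using $V'=-2w_+V-\beta$ shows that $w_+$ solves $[{\rm II}_{\alpha+1}]$. The same identity gives $(w_+)_-=w$. The symmetry $(w,\alpha)\mapsto(-w,-\alpha)$ interchanges $U$ and $V$, so likewise $w_-$ solves $[{\rm II}_{\alpha-1}]$ and $(w_-)_+=w$. Being mutually inverse and rational in $z$, $w$ and $w'$, the two transformations preserve both transcendence and order.

Starting from $w_0=w$, define $w_k$ for $k\in\Z$ by $w_{k\pm1}=(w_k)_\pm$, and let $U_k$, $V_k$ and $\tau_k$ belong to $w_k$ and the parameter $\alpha+k$. If we ever meet $U_k\equiv0$ or $V_k\equiv0$, then $w_k$ satisfies (\ref{RIC}), and going back we see that $w$ is an Airy solution. For every other $w$, all the $w_k$ exist and no $V_k$ vanishes identically. The next lemma is the Toda equation at the level of counting functions.

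\begin{lem}\label{TODA}Let $w$ be a solution to $\PII$ of finite order which is not an Airy solution, and set $N_k(r)=N(r,1/\tau_k)$. Then for every fixed $k\ge1$
$$N_k(r)+N_{-k}(r)\le2N_0(r)+O(\log r).$$\end{lem}

\Proof By (\ref{LINK}) we have $U_j=V_{j-1}$. So by (\ref{POLES}) the poles of $w_j$ with residue $1$ are the zeros of $\tau_{j-1}$, while those with residue $-1$ are the zeros of $\tau_j$. At every point, the residue of $w_j$ is thus the order of $\tau_{j-1}/\tau_j$. Since $V_j'/V_j=w_j-w_{j+1}$, the functions $V_j$ and $\tau_{j-1}\tau_{j+1}/\tau_j^2$ have the same zeros and poles, with multiplicities. Jensen's formula and (\ref{PROX}) yield
$$N_{j-1}(r)-2N_j(r)+N_{j+1}(r)\le m(r,V_j)+O(1)=O(\log r).$$
Multiply by $k-|j|$ and sum over $|j|<k$. \Ende

\section{\bf Proof of Theorem \ref{MAIN}}\label{PROOF}

Suppose that $w$ is transcendental of order less than $3$, and is not an Airy solution. Then Proposition \ref{TYPE} applies to every $w_k$:
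\begin{equation}\label{TYPEK}\limsup_{r\to\infty}r^{-3/2}\log M(r,\tau_k)=\frac{\sqrt2}3\,|\beta+k|.\end{equation}
In particular $N_0(r)=O(r^{3/2})$, by Jensen's formula. Let $k\ge1$, and let $n_k(r)$ be the number of zeros $p$ of $\tau_k$ with $0<|p|\le r$. Since $N_{-k}(r)\ge0$ for $r\ge1$, Lemma \ref{TODA} provides a constant $K$, {\it independent of $k$}, such that
$$n_k(r)\le N_k(er)\le Kr^{3/2}\qquad(r\ge r_0(k)).$$

We finish with Lindel\"of's classical estimate for functions of non-integer order. By (\ref{TYPEK}) the order of $\tau_k$ is less than $2$, so Hadamard's theorem gives
$$\tau_k(z)=z^me^{a+bz}\prod_{p\ne0}(1-z/p)e^{z/p}.$$
From $\log|(1-u)e^u|\le2\min\{|u|,|u|^2\}$ we obtain, for fixed $k$ and $r\to\infty$,
\begin{align*}
\log M(r,\tau_k)&\le2\sum_{p\ne0}\min\Big\{\frac r{|p|},\frac{r^2}{|p|^2}\Big\}+O(r)\\
&=2r\int_0^r\frac{n_k(t)}{t^2}\,dt+4r^2\int_r^\infty\frac{n_k(t)}{t^3}\,dt+O(r)\le12Kr^{3/2}+O(r).
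\end{align*}
By (\ref{TYPEK}) this means $\frac{\sqrt2}3|\beta+k|\le12K$ for every $k\ge1$, which is impossible. \Ende

\section{\bf Proof of Corollary \ref{DICH}}\label{COR}

The solutions to (\ref{RIC}) are $w=\mp u'/u$, where $u\not\equiv0$ solves Airy's equation $u''+\frac12zu=0$. As is well known, $u$ has order $\frac32$ and its zeros have exponent of convergence $\frac32$. So $w$ has order $\frac32$, and by section \ref{BACK} so has every Airy solution. Any other transcendental solution has $\varrho\ge3$ by Theorem \ref{MAIN}, while $\varrho\le3$ holds for every solution to $\PII$ by \cite{Sh1,St1}. \Ende

\begin{thebibliography}{99}
\bibitem{BRS} W.~Bergweiler, P.J.~Rippon, and G.M.~Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, {\it Proc.\ London Math.\ Soc.} {\bf 97} (2008), 368--400.
\bibitem{GLS} V.~Gromak, I.~Laine, and S.~Shimomura, {\it Painlev\'e differential equations in the complex plane}, de Gruyter 2002.
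\bibitem{Ha1} W.K.~Hayman, {\it Meromorphic functions}, Clarendon Press, Oxford 1964.
\bibitem{Ha2} W.K.~Hayman, The local growth of power series: a survey of the Wiman--Valiron method, {\it Canad.\ Math.\ Bull.} {\bf 17} (1974), 317--358.
\bibitem{HL1} A.~Hinkkanen and I.~Laine, Growth results for Painlev\'e transcendents, {\it Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 137} (2004), 645--655.
\bibitem{HL2} A.~Hinkkanen and I.~Laine, Growth of second Painlev\'e transcendents, preprint (2011), as quoted in \cite{St2}.
\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, {\it Physica D} {\bf 2} (1981), 407--448.
\bibitem{Ma} A.J.~Macintyre, Wiman's method and the `flat regions' of integral functions, {\it Quart.\ J.\ Math.} {\bf 9} (1938), 81--88.
\bibitem{Ok} K.~Okamoto, Studies on the Painlev\'e equations III, {\it Math.\ Ann.} {\bf 275} (1986), 221--255.
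\bibitem{Sh1} S.~Shimomura, Growth of the first, the second and the fourth Painlev\'e transcendents, {\it Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 134} (2003), 259--269.
\bibitem{Sh2} S.~Shimomura, Lower estimates for the growth of the fourth and the second Painlev\'e transcendents, {\it Proc.\ Edinb.\ Math.\ Soc.} {\bf 47} (2004), 231--249.
\bibitem{St1} N.~Steinmetz, Value distribution of the Painlev\'e transcendents, {\it Israel J.\ Math.} {\bf 128} (2002), 29--52.
\bibitem{St2} N.~Steinmetz, Sub-normal solutions to Painlev\'e's second differential equation, arXiv:1108.2188 (2011); {\it Bull.\ London Math.\ Soc.} {\bf 45} (2013), 225--235. All references are to the arXiv version.
\bibitem{St3} N.~Steinmetz, A unified approach to the Painlev\'e transcendents, {\it Ann.\ Acad.\ Sci.\ Fenn.\ Math.} {\bf 42} (2017), 17--49.
\end{thebibliography}
\end{document}
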